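\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}_{\mathrm{fin}}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\slg}{SL}
\DeclareMathOperator{\mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{Nm}
\DeclareMathOperator{\mend}{End}
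\DeclareMathOperator{\av}{Av}

\title{Bounds for the Exceptional Primes of an Elliptic Curve,\\
Uniform over All Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication over a number field
$K$. Call a prime $\ell$ \emph{exceptional} if the image of $\gal(\bar K/K)$ in
$\gl(E[\ell])$ does not contain $\slg_2(\ff_\ell)$. Assuming the Generalized
Riemann Hypothesis (GRH), we prove that the product of all exceptional primes
is $O((\log 2\Delta_KN_E)^c)$, where $\Delta_K$ is the absolute discriminant of
$K$ and $N_E$ is the product of the norms of the bad primes. The exponent and
the implied constant are absolute and effective; in particular, they do not
depend on the degree of $K$. A zero-free half-plane can be used in place of GRH.

For fixed $K$, we bound the product by $O((\log 2N_E)^{3/2+\epsilon})$ under
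GRH, and by $O((\log 2N_E)^{1+\epsilon})$ if $K$ contains no Hilbert class
field of an imaginary quadratic field. This improves the bound
$4^{a_E}(\log N_E)^{14}$ of Larson and Vaintrob.
\end{abstract}

\section{Introduction}

Throughout, $E$ is an elliptic curve over a number field $K$ which has no
complex multiplication (CM) over $\bar K$. For each prime $\ell$, the group
$G_K=\gal(\bar K/K)$ acts on the $\ell$-torsion of $E$ through a representation
\[\rho_{E,\ell}\colon G_K\to\gl_2(\ff_\ell).\]
We call $\ell$ \emph{exceptional} if the image does not contain
$\slg_2(\ff_\ell)$. For $\ell$ unramified in $K$, this just means that
$\rho_{E,\ell}$ is not surjective. Serre \cite{serre} proved that there are
finitely many exceptional primes, and asked whether they are bounded in terms
of $K$ alone.

The known general bounds depend on $E$, through either its height or its
conductor. For the height, Masser and W\"ustholz \cite{mw} gave a bound which
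is polynomial in the height of $E$ and the degree of $K$, with absolute
constants. For the conductor, Serre \cite{quelques} proved under GRH that
$\ell\ll\log N_E(\log\log N_E)^3$ when $K=\qq$. Larson and Vaintrob \cite{lv}
extended this to every number field, and removed the factor
$(\log\log N_E)^3$ at the price of an ineffective constant. They also bounded
the product $A_E$ of the exceptional primes by an ineffective multiple of
\begin{equation}\label{eq:lv}
4^{a_E}(\log N_E)^{14},
\end{equation}
and by an effective multiple of $4^{a_E}(\log N_E)^{21}$. Here $a_E$ is the
number of primes of additive reduction.

Since then, Mayle and Wang \cite{maylewang} have proved an explicit bound
$\ell\ll\log N_E$ over $\qq$ under GRH, and Chen and Swidinsky \cite{cs} have
improved the constants. Rodrigues, Banerjee, Kishore and Mallick \cite{rbkm}
obtain bounds of the same shape for certain other fields, and for primes of
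non-split Cartan type over Galois fields.

In contrast with the bound of Masser and W\"ustholz, the bound of \cite{lv}
depends very badly on the field. Its explicit form contains the term
\begin{equation}\label{eq:lvfield}
\exp\big(c^{n_K}(R_Kn_K^{r_K}+h_K\log\Delta_K)\big),
\end{equation}
involving the degree, regulator, unit rank, class number and discriminant of
$K$. This term comes from the primes at which $E[\ell]$ is reducible, which are
treated by class field theory in \cite{lvdet} (see also \cite{bd}).

In this paper we prove a conductor bound with absolute constants. We show that
$A_E$ is at most a fixed power of $\log(2\Delta_KN_E)$, for all $K$ and $E$ at
once. Thus \eqref{eq:lvfield} is replaced by a power of $\log\Delta_K$. Apart
from the value of the exponent, a bound of this form is best possible
(Remark~\ref{rem:sharp}). For fixed $K$, we remove the factor $4^{a_E}$ from
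\eqref{eq:lv} and lower the exponent $14$ to $3/2+\epsilon$, and for most $K$
to $1+\epsilon$, with effective constants. We do not answer Serre's question:
for fixed $K$, our bound on a single exceptional prime is still linear in
$\log N_E$.

\medskip

Here is an outline of the proof. Over $\qq$, a large exceptional prime $\ell$
determines an odd quadratic character $\chi_\ell$, and $\ell$ divides the trace
of Frobenius at every good prime $p\neq\ell$ with $\chi_\ell(p)=-1$. So one
prime $p$ whose Frobenius resembles complex conjugation controls all such
$\ell$ together. Our main step is to find a substitute for complex conjugation
over an arbitrary field, which works for reducible primes as well
(Theorem~\ref{thm:conj}). It is an element $\sigma\in G_\qq$, not necessarily in
$G_K$, such that ${}^\sigma E$ is isogenous to $E$.

This step is unconditional. The curve $E$ gives a point $x$ on a modular curve,
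and the sum of the conjugates of $x$ is a rational point of the Jacobian. By the
theorem of Kolyvagin and Logachev, this point is killed by a series of Hecke
operators whose eigenvalues are multiples of the values $L(f,1)$. On the other
hand, we show that distinct non-CM points of comparable large height are nearly
orthogonal for the N\'eron--Tate pairing. These two facts force a coincidence
between $x$ and an Atkin--Lehner translate of one of its conjugates, up to an
isogeny of small degree.

Several ingredients come from earlier work. The use of rank zero quotients and
of sums of conjugates is due to Mazur, Kamienny and Merel (see \cite{merel}).
Bilu and Parent \cite{bp} played heights on modular curves against isogeny
estimates, and Parent \cite{parent} combined the winding quotient with Arakelov
theory to bound the heights of quadratic points. Our upper bound for the pairing
is Mumford's inequality \cite{mumford}, with an error term controlled by the
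heat kernel as in \cite{jk,bruin}. Modular generating series of height pairings
appear in \cite{gz}. The Faltings--Serre method was first applied to the present
problem in \cite{maylewang}.

\medskip

We write $n_K$ for the degree of $K$ and $\Delta_K$ for the absolute value of
its discriminant. From now on $N_E$ is the product of the norms of the primes of
bad reduction of $E$. It divides the norm of the conductor, which is the
quantity used in \cite{lv}. Put
\[\LL=\LL(E,K)=\log(2\Delta_KN_E),\]
so that $n_K\ll\LL$ by Minkowski's bound. We factor $A_E=B_EC_E$, where $B_E$ is
the product of the primes for which $E[\ell]$ is reducible over $\ff_\ell$.
\emph{All constants are effectively computable.} They are absolute unless
otherwise indicated, except that an implied constant may depend on any
$\epsilon>0$ appearing in the same formula.

\begin{ithm}[Theorem~\ref{thm:uniform}]\label{ithm:uniform}
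Assume GRH. There is an absolute constant $c$ such that, for every number field
$K$ and every elliptic curve $E/K$ without CM,
\[B_E\,C_E^2\ll n_K^c\,\LL^{2+\epsilon}.\]
In particular $A_E\ll\LL^{c+3}$. Moreover, every prime $\ell\mid C_E$ satisfies
$\ell\ll n_K^c+n_K\LL$, and every prime $\ell\mid B_E$ satisfies
$\ell\ll n_K^c+(n_K\LL)^2$.
\end{ithm}

The first inequality has the shape of Le Fourn's form \cite{lefourn} of the
isogeny theorem, with $\LL$ in place of the height.

\begin{ithm}[Theorem~\ref{thm:fixed}]\label{ithm:fixed}
Assume GRH, and let $E/K$ be an elliptic curve without CM. Every prime at which
$\rho_{E,\ell}$ is not surjective satisfies $\ell\ll_K\log 2N_E$, and the
product of these primes satisfies
\[\prod\ell\ll_K(\log 2N_E)^{3/2+\epsilon}.\]
If $K$ contains no Hilbert class field of an imaginary quadratic field, the
exponent $3/2$ can be replaced by $1$.
\end{ithm}

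If one assumes only that no Dedekind zeta function vanishes in a half-plane
$\operatorname{Re}s>1-1/b$, the bound on $B_EC_E^2$ holds with
$\LL^{b+\epsilon}$ in place of $\LL^{2+\epsilon}$. Following work of OpenAI and
of Cureton and Thorner, the preprint \cite{liu} of Liu announces such a
half-plane with $b=8$. Granting that result, the bound $A_E\ll\LL^{O(1)}$ is
unconditional.

\section{Possible Images and Level Structures}

\subsection{Level Structures}

\begin{lm}\label{lm:dickson}
If $\ell\geq5$ divides $C_E$, then the image of $\rho_{E,\ell}$ has a normal
subgroup of index at most $60$ which lies in a split or non-split Cartan
subgroup.
\end{lm}
\begin{proof}
By \cite[\S2]{serre}, either the image normalizes a Cartan subgroup, or its
image in $\pgl_2(\ff_\ell)$ is $A_4$, $S_4$ or $A_5$. In the second case, take
the scalar matrices in the image.
\end{proof}

Let $B$ and $C$ be coprime squarefree integers, prime to $6$, and put
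\[N=BC^2.\]
Let $R\subset\mat_2(\zz)$ be the ring of matrices which are upper triangular
modulo each $\ell\mid B$, and which lie in a fixed subfield
$\ff_{\ell^2}\subset\mat_2(\ff_\ell)$ modulo each $\ell\mid C$. Write
$R_\ell=R\otimes\zz_\ell$ and $\hat R=\prod R_\ell$.

\begin{defi}
A \emph{structure of level $N$} on $E/K$ is a basis of the adelic Tate module of
$E$ in which $G_K$ acts through $\hat R^\times$.
\end{defi}

For $\ell\mid B$, put
$w_\ell=\left(\begin{smallmatrix}0&1\\ \ell&0\end{smallmatrix}\right)$. For
$\ell\mid C$, identify $\zz_\ell^2$ with the unramified quadratic extension
$\oo$ of $\zz_\ell$, with conjugation $\iota$, so that
$\mat_2(\zz_\ell)=\oo\oplus\oo\iota$ and $R_\ell=\oo\oplus\ell\oo\iota$; put
$w_\ell=\ell\iota$. For other $\ell$, put $w_\ell=1$. The element
$w=(w_\ell)\in\gl_2(\af)$ normalizes $\hat R$, its square is central, and
$\det w\in N\hat\zz^\times$. The dual of $\hat R$ under the trace pairing is
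\begin{equation}\label{eq:dual}
\hat Rw^{-1}=N^{-1}\hat Rw;\qquad\text{in particular}\qquad
\tr(\hat Rw)\subset N\hat\zz.
\end{equation}

We write $h$ for the absolute logarithmic Weil height. The next lemma is the
argument of \cite{mw}.

\begin{lm}\label{lm:isog}
If $E/K$ has a structure of level $N$, then $N\leq(2n_K+h(j_E))^{c_1}$ for an
absolute constant $c_1\geq 1$.
\end{lm}
\begin{proof}
Let $G\subset E^2$ be the Galois-stable subgroup of order $N$ whose $\ell$-part
is $(\text{stable line})\times0$ for $\ell\mid B$, and is the graph of a
non-scalar element of $\ff_{\ell^2}$ on $E[\ell]$ for $\ell\mid C$. The isogeny
theorem \cite[Th\'eor\`eme~1.4]{gr} gives an isogeny $E^2/G\to E^2$ of degree
$D\leq(2n_K+h(j_E))^{c_1}$. The composite $E^2\to E^2$ is an integer matrix $P$
with $(\det P)^2=ND$. As $P$ kills $G$, its first column is divisible by $B$
and all its entries are divisible by $C$. So $N\mid\det P$, and $N\leq D$.
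\end{proof}

\subsection{Isogenous Conjugates}

We recall a construction from the theory of $\qq$-curves \cite{elkies}. Fix
$K\subset\bar\qq$ and a basis of the adelic Tate module. Let $G_E\supset G_K$
be the group of $\sigma\in G_\qq$ for which there is an isogeny
$\mu_\sigma\colon{}^\sigma E\to E$ over $\bar\qq$. As $E$ has no CM,
$\mu_\sigma$ is unique up to $\qq^\times$. So the action of
$\mu_\sigma\circ\sigma$ on the rational Tate module defines a homomorphism
\[\rho\colon G_E\to\gl_2(\af)/\qq^\times.\]
Its components $\rho_\ell\colon G_E\to\pgl_2(\qq_\ell)$ are continuous, since on
the open subgroup $G_K$ they come from the usual $\ell$-adic representations.
Put $u_\ell(\sigma)=(\tr^2/\det)(\rho_\ell(\sigma))$. This is the character of
the conjugation action of the compact group $G_E$ on $\mat_2(\qq_\ell)$, so
\begin{equation}\label{eq:integral}
u_\ell(G_E)\subset\zz_\ell.
\end{equation}

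By a \emph{Frobenius at $p$} we mean an element of $G_\qq$ which fixes a prime
of $\bar\qq$ above $p$ and acts as the $p$th power on its residue field.

\begin{lm}\label{lm:frob}
Let $p\nmid N_E$, and let $\tau\in G_E$ be a Frobenius at $p$. There is an
integer $0\leq a\leq4p$ such that $u_\ell(\tau)=a/p$ for all $\ell\neq p$.
\end{lm}
\begin{proof}
Let $\bar E$ be the reduction of $E$ at the prime fixed by $\tau$. Then
${}^\tau E$ reduces to $\bar E^{(p)}$, and for $\ell\neq p$ the map
$\mu_\tau\circ\tau$ acts on the $\ell$-adic Tate module as the endomorphism
$\bar\mu_\tau\circ\mathrm{Frob}_p$ of $\bar E$. Let $\theta$ be the ratio of the
roots of its characteristic polynomial. Then $|\theta|=1$, and
$u_\ell(\tau)=2+\theta+\theta^{-1}$ is a rational number in $[0,4]$,
independent of $\ell$. Choose $f\geq1$ with $\tau^f\in G_K$. Then
$\theta^f=\alpha^2/p^f$, where $\alpha$ is an eigenvalue of the $p^f$-power
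Frobenius of $\bar E$. Hence $p\theta$ is an algebraic integer, and so is its
complex conjugate $p\theta^{-1}$.
\end{proof}

\subsection{Hecke Correspondences}\label{sec:hecke}

Let $X/\qq$ be the compact modular curve of level $\hat R^\times$, and let $J$
be its Jacobian. The curve is geometrically connected, and is uniformized by
$\Gamma=R\cap\slg_2(\zz)$. The map $j\colon X\to\pp^1$ has degree
\[m=\prod_{\ell\mid B}(\ell+1)\prod_{\ell\mid C}\ell(\ell-1),\qquad
N^{1-\epsilon}\ll m\ll N^{1+\epsilon}.\]
There are $2^{\omega(B)}\prod_{\ell\mid C}(\ell-1)\ll N^{1/2+\epsilon}$ cusps and
at most $2^{\omega(N)+1}\ll N^\epsilon$ elliptic points. So the genus $g_X$
satisfies $2g_X/m=1/6+O(N^{-1/2+\epsilon})$. Whenever we work with $X$, we
assume that $N$ exceeds a large absolute constant. For $x\in X(\bar\qq)$, put
$h(x)=h(j(x))$.

A non-cuspidal point of $X(\bar\qq)$ is a pair $(E,\phi\hat R^\times)$ up to
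isogeny, where $\phi$ is a basis of the rational adelic Tate module of $E$. Let
$\hat R_n=\{g\in\hat R:\det g\in n\hat\zz^\times\}$, and define
\[T_n(E,\phi)=\sum_{g\in\hat R_n/\hat R^\times}(E,\phi g),\qquad
w(E,\phi)=(E,\phi w).\]
On the upper half-plane, $T_n$ is given by the matrices of determinant $n$ in
$R$, modulo $\Gamma$. These correspondences are defined over $\qq$ and preserve
the set of cusps. Each $T_n$ commutes with the involution $w$, and is symmetric
because $\hat R_n$ is stable under the adjugate. We need three properties.

\begin{enumerate}
\item[(T1)] $\deg T_n\ll n^{1+\epsilon}$. Indeed, the degree is multiplicative.
Put $s_i=1+\ell+\dots+\ell^i$ and $s_{-1}=0$. For $i\geq1$, the degree of
$T_{\ell^i}$ is $s_i$, or $s_i+\ell s_{i-1}$, or $\ell(\ell-1)s_{i-2}$,
according as $\ell\nmid N$, or $\ell\mid B$, or $\ell\mid C$.
\item[(T2)] The points of $T_ny$ and $T_nwy$ have height $\ll h(y)+\log nN$. This
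follows from the variation of the Faltings height under isogeny and its
comparison with $h(j)$.
\item[(T3)] Let $x,y$ be non-cuspidal non-CM points. There is
$\delta(x,y)\in\{1,2,\dots,\infty\}$ such that $x$ occurs in $T_ny$ exactly when
$n=\delta(x,y)k^2$ for an integer $k$, and then with multiplicity one. Indeed,
if $y=(E,\phi)$ and $x=(E,\phi a)$, then $(E,\phi g)=x$ means
$g\in\qq^\times a\hat R^\times$, and $\{r\in\qq:ra\in\hat R\}$ is an infinite
cyclic group.
\end{enumerate}
The function $\delta$ is symmetric, and $\delta(x,y)=1$ if and only if $x=y$.

\begin{prop}\label{prop:hecke}
Let $Y>0$. In $\mend_\qq(J)\otimes\rr$ we have
\begin{equation}\label{eq:theta}
\sum_{n\geq1}e^{-2\pi n/Y}\,T_n+\frac{Y^2}{N}\sum_{n\geq1}e^{-2\pi nY/N}\,T_nw=0.
\end{equation}
Moreover, every $D\in J(\qq)\otimes\rr$ satisfies
\begin{equation}\label{eq:winding}
\sum_{n\geq1}\frac{e^{-2\pi n/Y}}{n}\,T_nD
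=\sum_{n\geq1}\frac{e^{-2\pi nY/N}}{n}\,T_nwD.
\end{equation}
\end{prop}
\begin{proof}
The algebra $\mend_\qq(J)\otimes\rr$ acts faithfully on
$H^0(X_\cc,\Omega^1)=\bigoplus_f\pi_f^{\hat R^\times}$. Here $f$ runs over
newforms of weight $2$ and trivial character, and $\pi_f$ is the associated
representation of $\gl_2(\af)$. On the summand of $f$, the series
$Z(s)=\sum T_nn^{-s}$ is the zeta integral
\[Z(s,\Phi)=\int_{\gl_2(\af)}\Phi(g)\,|\det g|^s\,\pi_f(g)\,dg\]
of $\Phi=1_{\hat R}$, where $\hat R^\times$ has volume $1$. By the local theory
of these integrals \cite[Theorem~3.3]{gj}, the quotient $Z(s)/L(f,s)$ is a
Laurent polynomial in the $\ell^{-s}$ with $\ell\mid N$, and
\[\frac{Z(2-s,\hat\Phi)}{L(f,2-s)}=w_fN_f^{1-s}\,\frac{Z(s,\Phi)}{L(f,s)}.\]
Here $N_f$ is the level of $f$, $w_f$ is its Fricke eigenvalue, and
$w_fN_f^{1-s}$ is the product of its finite epsilon factors. By
\eqref{eq:dual}, the Fourier transform $\hat\Phi$ is $N^{-1}1_{\hat Rw^{-1}}$,
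so $Z(s,\hat\Phi)=N^{s-1}Z(s)w$. The functional equation of $L(f,s)$ has sign
$-w_f$. Therefore $Z^*(s)=N^{s/2}(2\pi)^{-s}\Gamma(s)Z(s)$ is entire, decays
rapidly in vertical strips, and satisfies $Z^*(s)=-Z^*(2-s)w$.

By Mellin inversion, $\Theta(y)=\sum e^{-2\pi ny}T_n$ satisfies
$\Theta(y)=-(Ny^2)^{-1}\Theta(1/Ny)w$. This is \eqref{eq:theta}. Splitting
$Z(1)=2\pi\int_0^\infty\Theta(y)\,dy$ at $y=1/Y$ shows that the difference of
the two sides of \eqref{eq:winding} is $Z(1)D$.

Up to isogeny over $\qq$, the variety $J$ is the product of its isotypic parts,
each a power of the abelian variety $A_f$ attached to a Galois orbit of
newforms. If $A_f(\qq)$ is infinite, then $L(f',1)=0$ for every $f'$ in the
orbit, by the theorem of Kolyvagin and Logachev \cite{kl} (see also
\cite[Corollary~14.3]{kato}). In that case $Z(1)$ vanishes on the isotypic part.
Hence $Z(1)D=0$.
\end{proof}

\section{The Effective Chebotarev Theorem}

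For $b\geq2$, let $\mathrm H(b)$ be the hypothesis that no Dedekind zeta
function has a zero with $\operatorname{Re}s>1-1/b$. Thus $\mathrm H(2)$ is GRH.
When $\mathrm H(b)$ is assumed, constants may depend on $b$. The following form
of the theorem of Lagarias and Odlyzko \cite{lo} is proved in the usual way.

\begin{lm}\label{lm:cheb}
Assume $\mathrm H(b)$. Let $L/F$ be a Galois extension of number fields, let
$g\in\gal(L/F)$, and let $Q\geq1$ be an integer. There are a prime $p\nmid Q$
and a Frobenius $\tau\in G_F$ at $p$ such that $\tau|_L=g$ and
\[p\ll(\log2\Delta_L)^b+n_L\log Q.\]
\end{lm}
\begin{proof}
Replacing $F$ by the fixed field of $g$, we may assume that $g$ generates
$\gal(L/F)$. Then $\zeta_L=\prod_\psi L(s,\psi)$, where $\psi$ runs over the
Hecke characters of $L/F$. Fix a smooth function $W\geq0$ of integral $1$,
supported in $[1/2,1]$. We have $n_L\ll\log2\Delta_L$, and $\zeta_L$ has
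$O(\log\Delta_L+n_L\log(2+|t|))$ nontrivial zeros with imaginary part in
$[t,t+1]$. So for $x\geq4$ the explicit formula gives
\[\sum_\psi\bar\psi(g)\sum_{\mathfrak a}\Lambda(\mathfrak a)\psi(\mathfrak a)
W(\nm\mathfrak a/x)=x+O(x^{1-1/b}\log2\Delta_L).\]
Ideals whose norm is not prime contribute $O(n_L\sqrt x)$. Ideals whose norm is
a prime dividing $Q\Delta_L$ contribute $O(n_L\log Q\Delta_L)$. If $x$ is a
large multiple of the stated bound, some other ideal must contribute. It has
prime norm $p\leq x$ with $p\nmid Q$, and its Artin symbol is $g$.
\end{proof}

If $L/K$ is Galois of degree $r$ and unramified outside an ideal $\mathfrak a$,
the standard bound for the different \cite[\S1]{quelques} gives
\begin{equation}\label{eq:disc}
\log\Delta_L\leq r\,(\log\Delta_K+\log\nm\mathfrak a+n_K\log r).
\end{equation}
We will apply this to fields cut out by torsion points, whose ramification is
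controlled by the criterion of N\'eron--Ogg--Shafarevich.

The next lemma lets us keep a trace away from zero using an extension of
bounded degree. It is the Faltings--Serre argument, applied to a coset.

\begin{lm}\label{lm:fs}
Let $H$ be an open normal subgroup of a profinite group $G$, let $\sigma\in G$,
and let $r\colon G\to\gl_4(\qq_2)$ be a continuous representation. Let $\varphi$
be a linear form on $\mat_4(\qq_2)$ which does not vanish identically on
$r(\sigma H)$. There is an open normal subgroup $H_1$ of $G$, with
$H\cap\ker r\subset H_1\subset H$ and $[H:H_1]\leq2^{16}$, such that
$\varphi\circ r$ has no zero on some coset $\sigma_1H_1\subset\sigma H$.
\end{lm}
\begin{proof}
The $\zz_2$-span $M$ of $r(H)$ is a ring, free of rank at most $16$ over $\zz_2$
and normalized by $r(G)$. Let $H_1$ be the kernel of $H\to(M/2M)^\times$. Choose
$\sigma_1\in\sigma H$ with $|\varphi(r(\sigma_1))|_2$ maximal. For $g\in H_1$,
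the difference $r(\sigma_1g)-r(\sigma_1)$ lies in $2r(\sigma_1)M$, where
$|\varphi|_2$ is at most half of this maximum.
\end{proof}

\section{Bounds for the N\'eron--Tate Pairing}

This section and the next are unconditional. On a modular curve, all cusps have
the same class $\xi$ in $\mathrm{Pic}\otimes\qq$, by the Manin--Drinfeld
theorem. We regard a point or divisor $D$ as the element $D-(\deg D)\xi$ of the
Jacobian tensored with $\rr$. Cusps and fibers of $j$ are then zero. Let
$\ip{\cdot}{\cdot}$ be the N\'eron--Tate pairing, normalized as minus the
absolute arithmetic intersection pairing, and write $|D|^2=\ip DD$.

For a self-adjoint $t\in\mend_\qq(J)\otimes\qq$, let $\|t\|$ be the largest
absolute value of an eigenvalue. The quadratic form $\ip{D}{tD}$ is the
canonical height of a symmetric $\qq$-line bundle on $J$. Let
$L_t\in\mathrm{Pic}(X)\otimes\qq$ be its pullback under $x\mapsto x-\xi$. The
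class $L_t$ is linear in $t$, and its degree is the trace of $t$ on
$H^1(X(\cc),\qq)$. We recall that
\begin{equation}\label{eq:Lt}
L_1=K_X+2\xi,\qquad L_T=2(\deg T)\xi-Z_T.
\end{equation}
Here $T$ is any symmetric effective correspondence which preserves the set of
cusps and does not contain the diagonal, and $Z_T$ is its divisor of fixed
points.

\begin{prop}\label{prop:height}
For distinct points $x,y\in X(\bar\qq)$,
\begin{equation}\label{eq:mumford}
\ip xy\leq\frac{h(x)+h(y)+O(\log N)}{m}.
\end{equation}
For every $x\in X(\bar\qq)$ and every self-adjoint $t$,
\begin{equation}\label{eq:diag}
\ip x{tx}=\frac{\deg L_t}{m}\,h(x)-\ip x{L_t}+O(\|t\|\log N).
\end{equation}
\end{prop}

For a fixed curve these statements are classical; what we need is the size of
the error terms. We prove the proposition in the next two subsections.

\subsection{Green Functions}

To avoid elliptic points, we pass to the normalization $X'$ of the fiber product
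of $X$ with the Legendre $\lambda$-line over the $j$-line. It is uniformized by
$\Gamma'=\Gamma\cap\Gamma(2)$, and the projection $\pi\colon X'\to X$ has degree
$6$. The function
\[s=\lambda/16-2\colon X'\to\pp^1\]
has degree $m$ and is unramified outside the set $S=\{-2,-31/16,\infty\}$ of its
values at the cusps. So the genus $g'$ of $X'$ is at most $m$. Put
$h'(x)=h(s(x))$. Then $h(\pi x)=6h'(x)+O(1)$.

For each place $v$ of $\qq$, let $X'_v$ be the associated Riemann surface, or
Berkovich curve over $\cc_v$. We use the standard potential theory on these
spaces \cite{zhangadm,thuillier}, normalized by
$dd^c\log|f|=\delta_{\operatorname{div}f}$. Let $\mu_v^0$ be the uniform
probability measure on $|s|=1$ if $v=\infty$, and the point mass at the Gauss
point of the $s$-line otherwise. Put $\mu_v=s^*\mu_v^0/m$. Let $g_v(x,y)$ be the
symmetric Green function with
\[dd^cg_v(x,\cdot)=\mu_v-\delta_x,\qquad\int g_v(x,y)\,d\mu_v(y)=0.\]
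It defines a continuous metric on the line bundle of the diagonal, and for
almost all $v$ it is given by intersection numbers on a smooth model. We extend
it additively to divisors. Comparing Laplacians and means gives
\begin{equation}\label{eq:push}
g_v(x,s^*a)=g_v^0(s(x),a),\quad\text{where}\quad
g_v^0(a,a')=\log^+|a|+\log^+|a'|-\log|a-a'|.
\end{equation}

Write $\av_v$ for the average over the embeddings into $\cc_v$ of a field of
definition of the points involved. For distinct $x,y\in X'(\bar\qq)$,
\begin{equation}\label{eq:local}
\ip xy=\frac{h'(x)+h'(y)}m-\sum_v\av_vg_v(x,y).
\end{equation}
To see this, decompose the pairing of $x-s^*a/m$ and $y-s^*a'/m$ into N\'eron's
local pairings, for general $a$ and $a'$, and apply \eqref{eq:push} and the
product formula.

We will use \emph{cusp discs}. For finite $v$, these are the components of
$\{|j|>1\}$. For $v=\infty$, they are the images of the horoballs
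$\operatorname{Im}(\gamma\tau)>y_0$, for $\gamma\in\slg_2(\zz)$, with the cusps
added. Here $y_0$ is an absolute constant, so large that the closed discs are
disjoint and avoid $|s|=1$. In both cases the cusp discs avoid the support of
$\mu_v$. By the theory of the Tate curve, each has a coordinate $z$, with
$|z|<1$, in which the map to the corresponding disc of the $\lambda$-line is
$z\mapsto z^e$ for some $e\mid BC$.

If $q$ is the Tate parameter, then $s+2\in q^{1/2}+q\zz[[q^{1/2}]]$. So at every
finite place, including $2$, the cusp disc of the $\lambda$-line around
$\lambda=0$ is the residue disc $|s+2|<1$. Consequently every point in the
support of $\mu_v$ is the boundary point of a cusp disc above $\lambda=0$.

\begin{lm}\label{lm:green}
We have $g_v\geq-c_v/m$ on $X'_v\times X'_v$, where $0\leq c_\infty\ll\log N$,
$c_\ell=6\log\ell$ for $\ell\mid N$, and $c_\ell=0$ for $\ell\nmid N$. In
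particular $\sum_vc_v\ll\log N$.
\end{lm}
\begin{proof}
\emph{Finite places.} Let $v=\ell$. By the description of the irreducible
components of modular curves in characteristic $\ell$ \cite[Chapter~13]{km},
there is one point of $X'_v$ above the Gauss point of the $j$-line if
$\ell\nmid2N$. If $\ell\mid2N$, such points correspond to the orbits of
$\Gamma'$ on $\pp^1(\ff_\ell)$. The boundary of a cusp disc corresponds to the
orbit of the line of $\ell$th roots of unity in its Tate curve.

For $\ell=2$ there are three such points, and there are already three on the
$\lambda$-line. So for every $\ell\nmid N$, the measure $\mu_v$ is a point mass,
and $g_v\geq0$.

For $\ell\mid N$ there are two orbits $O$ and $O'$, of sizes $1$ and $\ell$ if
$\ell\mid B$, and both of size $(\ell+1)/2$ if $\ell\mid C$. Thus
$\mu_v=(1-a)\delta_\zeta+a\delta_{\zeta'}$ with $0<a<1$. Let $g_\zeta\geq0$ be
the Green function of $\delta_\zeta$, and put $r=g_\zeta(\zeta',\zeta')$. Then
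$g_\zeta(\cdot,\zeta')\leq r$ by the maximum principle, and
\[g_v(x,y)=g_\zeta(x,y)-ag_\zeta(x,\zeta')-ag_\zeta(y,\zeta')+a^2r\geq-2r.\]

We compute $r$ with a modular unit. The conjugates $f_L$ of
$\eta(\ell\tau)^{24}/\eta(\tau)^{24}$ are indexed by the lines
$L\subset\ff_\ell^2$. At a cusp, up to a unit integral power series, $f_L$ equals
$q^{\ell-1}$ if $L$ is the line of roots of unity, and $\ell^{-12}q^{1/\ell-1}$
otherwise. Consider the function $f=\prod_{L\in O}f_L$ on $X'$. Its zeros lie in
discs bounded by $\zeta$, its poles lie in discs bounded by $\zeta'$, and
$\log|f(\zeta')|-\log|f(\zeta)|=12\log\ell$. The widths of the cusps attached to
$\zeta'$ add up to $6m|O'|/(\ell+1)$, so
\[\deg f=\frac{6m|O'|}{\ell+1}\cdot|O|\Big(1-\frac1\ell\Big)
\geq6m\,\frac{\ell-1}{\ell+1}\geq4m.\]
Outside the cusp discs, $\log|f|-(\deg f)g_\zeta(\cdot,\zeta')$ is constant, by
comparison of Laplacians. Hence $r=12\log\ell/\deg f\leq3\log\ell/m$.

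\emph{The infinite place.} The function $g_\infty$ is superharmonic in each
variable away from the support of $\mu=\mu_\infty$. So it suffices to treat $x$
and $y$ in this support. Let $K_t$ be the heat kernel of
$\Gamma'\backslash\mathbb H$, which has area $2\pi m$, and put
\[G(x,y)=\int_0^\infty\Big(2\pi K_t(x,y)-\frac1m\Big)\,dt.\]
Write $G(\mu,\cdot)$ for the integral of $G$ against $\mu$. The function
$G(x,\cdot)-G(\mu,\cdot)$ is square-integrable and harmonic near the cusps, so it
extends harmonically across them. It follows that
\[g_\infty(x,y)=G(x,y)-G(x,\mu)-G(\mu,y)+G(\mu,\mu).\]
Summing $G$ over a fiber of $s$ gives the corresponding kernel for $\Gamma(2)$.
As the circle $|s|=1$ avoids $S$, the last three terms are $O(1/m)$.

Likewise $K_2(x,x)$ is bounded by the heat kernel of $\Gamma(2)$, so it is
$O(1)$ on the support of $\mu$. By Selberg's theorem \cite{selberg}, the
spectrum of the Laplacian on functions of mean zero lies in $[3/16,\infty)$. So
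for $t\geq2$,
\[|K_t(x,y)-(2\pi m)^{-1}|\leq e^{-3(t-2)/16}\sqrt{K_2(x,x)K_2(y,y)}
\ll e^{-3t/16}.\]
Use this for $t\geq2+6\log m$, and use $K_t\geq0$ for smaller $t$. This gives
$G(x,y)\geq-O(\log m)/m$.
\end{proof}

\subsection{The Diagonal}

For a prime $p$, let $\Sigma_p\subset X'(\bar\qq)$ be the set of points at which
$s$ is a primitive $p$th root of unity. As $p\to\infty$, these roots of unity
equidistribute to $\mu_v^0$ at every place $v$. Hence $\Sigma_p$ equidistributes
to $\mu_v$.

\begin{lm}\label{lm:norm}
Every $x\in X'(\bar\qq)$ satisfies $|x|^2\geq(2g'/m)h'(x)-O(\log N)$. The mean of
$|x|^2$ over $\Sigma_p$ tends to a limit which is $O(\log N)$.
\end{lm}
\begin{proof}
The inequality is trivial at a cusp. For other $x$, put
\[k_v(x)=g_v(x,s^*s(x)-x)=\lim_{y\to x}\big(g_v^0(s(x),s(y))-g_v(x,y)\big).\]
Let $\mathfrak r=s^*S-\sum_{\text{cusps }P}P$ be the ramification divisor of
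$s$, of degree $2g'-2+2m\leq3m$. The function
$\beta_v=k_v-g_v(\cdot,\mathfrak r)$ compares two continuous metrics on the
canonical bundle. It is therefore continuous on $X'_v$, and it is zero for
almost all $v$. Now $\ip x{s^*s(x)}=\ip x{\mathfrak r}=0$. Applying
\eqref{eq:local} to these two relations gives
\[|x|^2=\frac{2g'}m\,h'(x)+\frac{h'(\mathfrak r)}m+\sum_v\av_v\beta_v(x),\]
where $h'(\mathfrak r)/m=O(1)$. It remains to bound $\beta_v$ from below, and to
bound $\int\beta_v\,d\mu_v=\int k_v\,d\mu_v$ from above, with errors whose sum
over $v$ is $O(\log N)$.

\emph{The lower bound.} Let $a_v$ be a large absolute constant for $v=2,\infty$,
and zero for other $v$. Suppose first that $x$ lies in no cusp disc. Then
$g_v(x,s^*S)\leq a_v$ by \eqref{eq:push}. There are at most $3m$ cusps, so
Lemma~\ref{lm:green} gives $g_v(x,\mathfrak r)\leq a_v+3c_v$ and
$k_v(x)\geq-c_v$.

Suppose next that $x$ has coordinate $z$ in a cusp disc $U$. In the same way,
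\[g_v(x,s^*S)\leq e\log|1/z|+a_v.\]
The Dirichlet Green function $g_U$ of $U$ is $-\log|z-z'|$ if $v$ is finite, and
$\log|(1-\bar zz')/(z-z')|$ if $v=\infty$. The difference
$g_v(x,\cdot)-g_U(x,\cdot)$ is harmonic on $U$. By Lemma~\ref{lm:green} it is at
least $-c_v/m$ on the boundary, and hence on $U$. Applying this at the cusp of
$U$, and at the points $\omega z$ with $\omega^e=1\neq\omega$, we get
\begin{align*}
g_v(x,\mathfrak r)&\leq(e-1)\log|1/z|+a_v+3c_v,\\
k_v(x)&\geq\sum_\omega g_U(z,\omega z)-c_v\geq(e-1)\log|1/z|-\log|e|_v-c_v.
\end{align*}
In both cases $\beta_v\geq-a_v-4c_v-\log^+|N|_v$.

\emph{The upper bound.} Let $v$ be finite, and let $\zeta$ lie in the support of
$\mu_v$. Take a cusp disc above $\lambda=0$ with boundary $\zeta$. On this disc
$g_v(x,y)=-\log|z-z'|+g_v(\zeta,\zeta)$ and
$g_v^0(s(x),s(y))=-\log|z^e-z'^e|$. So
$k_v(x)=-\log|ez^{e-1}|-g_v(\zeta,\zeta)$. Letting $|z|\to1$ gives
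$k_v(\zeta)\leq\log|1/N|_v+c_v/m$.

Let $v=\infty$ and $|s(x)|=1$. Some neighborhood of $x$ maps isomorphically onto
the closed disc of radius $1/2$ around $s(x)$. On it, the function
$y\mapsto g_v^0(s(x),s(y))-g_v(x,y)$ has Laplacian $(m-1)\mu_v\geq0$, and on its
boundary this function is at most $O(1)+c_v/m$. By the maximum principle,
$k_v(x)\leq O(1)+c_v/m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
If $x'\in X'$ lies above $x$, then $\ip xy=\ip{x'}{\pi^*y}$. Applying
\eqref{eq:local} and Lemma~\ref{lm:green} to each of the six terms proves
\eqref{eq:mumford}.

For \eqref{eq:diag}, we work first on $X'$. For a self-adjoint rational
endomorphism $t$ of its Jacobian, defined over $\qq$, put
\[\mathcal E_t(x)=\ip x{tx}-\frac{\deg L_t}m\,h'(x)+\ip x{L_t}.\]
Suppose that $t$ is positive definite. The corresponding line bundle on the
Jacobian is ample, so its canonical adelic metric is semipositive
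\cite{zhangsmall}. Pulled back to $L_t$, this metric has height function
$\ip x{tx}$, and its curvature at $v$ is a positive measure $\nu_v$ of mass
$\deg L_t\leq2m\|t\|$. The functions $g_v(\cdot,L_t)$ define a second adelic
metric on $L_t$, with curvature $(\deg L_t)\mu_v$, whose height function is given
by \eqref{eq:local}. Comparing the two metrics, we obtain
\[\mathcal E_t(x)=b_t+\sum_v\av_v\varphi_v(x).\]
Here $b_t$ is a constant. Each $\varphi_v$ is continuous, has mean zero for
$\mu_v$, and satisfies $dd^c\varphi_v=\nu_v-(\deg L_t)\mu_v$; almost all
$\varphi_v$ vanish. By Lemma~\ref{lm:green},
\[\varphi_v(x)=-\int g_v(x,y)\,d\nu_v(y)\leq2\|t\|c_v.\]
To bound $b_t$, average over $\Sigma_p$ and let $p\to\infty$. On $\Sigma_p$ we
have $h'=0$, and $\ip x{L_t}$ has mean zero because $\Sigma_p$ is a union of
fibers of $s$. So $b_t$ is the limit of the mean of
$\ip x{tx}\leq\|t\||x|^2$. By Lemma~\ref{lm:norm}, we conclude that
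$\mathcal E_t\leq O(\|t\|\log N)$ for positive definite $t$.

The canonical class of $X'$ is supported on the cusps, so Lemma~\ref{lm:norm}
also says that $\mathcal E_1\geq-O(\log N)$. For any self-adjoint $t\neq0$, choose
a rational number $k$ with $\|t\|<k\leq2\|t\|$. Then
\[\pm\mathcal E_t=\mathcal E_{k\pm t}-k\mathcal E_1\leq O(\|t\|\log N).\]
Finally, given $t$ on $J$, apply this to $t'=\pi^*t\pi_*$. We have
$\|t'\|=6\|t\|$, $L_{t'}=\pi^*L_t$, and $\ip{x'}{t'x'}=\ip x{tx}$. This gives
\eqref{eq:diag}.
\end{proof}

\subsection{Near Orthogonality}

Inequality \eqref{eq:mumford} bounds $\ip xy$ only from above. We get a lower
bound from the relation \eqref{eq:theta}, which has positive coefficients and
contains the identity correspondence many times.

\begin{prop}\label{prop:orth}
Fix $0<\gamma\leq1/2$, and put $\kappa=\gamma/84$. Let $x\neq y$ be non-cuspidal
non-CM points of $X(\bar\qq)$, and let $H\geq\max(h(x),h(y),N^\gamma)$. Then
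\[|x|^2=h(x)/6+O_\gamma(HN^{-\kappa}),\qquad\ip xy=O_\gamma(HN^{-\kappa}).\]
\end{prop}
\begin{proof}
By \eqref{eq:Lt}, \eqref{eq:diag} and the Riemann--Hurwitz formula, every
$z\in X(\bar\qq)$ satisfies
\begin{equation}\label{eq:normX}
|z|^2=\frac{2g_X}m\,h(z)+\sum_P\Big(1-\frac1{e_P}\Big)\ip zP+O(\log N).
\end{equation}
The sum is over the $O(N^\epsilon)$ elliptic points $P$, which have orders
$e_P\in\{2,3\}$ and bounded height. A term with $P=z$ is at most
$\frac23|z|^2$, and the others are bounded above by \eqref{eq:mumford}. Hence
\begin{equation}\label{eq:upper}
|z|^2\ll h(z)+\log N\qquad\text{for all }z\in X(\bar\qq).
\end{equation}
By the Cauchy--Schwarz inequality, the sum in \eqref{eq:normX} for $z=x$ is then
$O(N^\epsilon H^{1/2})$. This proves the first assertion.

The upper bound for $\ip xy$ follows from \eqref{eq:mumford}. For the lower
bound, we distinguish two cases according to the size of $\delta=\delta(x,y)$.

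\emph{Case 1: $\delta>N^{\gamma/42}$.} Take $Y=N^{1/3}$, apply \eqref{eq:theta}
to $y$, and pair with $x$. This expresses $0$ as a sum of terms $\ip xz$ with
positive weights. We divide the terms into three groups.
\begin{itemize}
\item In the first series, $z=y$ occurs whenever $n$ is a square. These terms
have total weight $\sum_ke^{-2\pi k^2/Y}\gg Y^{1/2}$.
\item By (T3), the terms with $z=x$ have total weight
$\ll(Y/\delta)^{1/2}+(Y^2/N)(N/Y)^{1/2}$. By \eqref{eq:upper}, $|x|^2\ll H$.
\item By \eqref{eq:mumford}, (T1) and (T2), the remaining terms add up to at
most a constant times
\[\frac{N^\epsilon H}{N}\Big(Y^2+\frac{Y^2}N\cdot\frac{N^2}{Y^2}\Big)
\ll N^\epsilon H.\]
\end{itemize}
Therefore $-\ip xy\leq O(H\delta^{-1/2}+HN^{-1/6+\epsilon})=O(HN^{-\kappa})$.

\emph{Case 2: $1<\delta\leq N^{\gamma/42}$.} Let $T$ be the part of $T_\delta$
given by those $g\in\hat R_\delta$ which lie in no $k\hat R$ with $k>1$. This is
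a symmetric correspondence, and $\|T\|\leq\deg T\ll\delta^2$. By the proof of
(T3), the divisor $Tx$ contains $y$ but not $x$. In particular $T$ does not
contain the diagonal.

Each point of $Z_T$ has multiplicity at most $\deg T$. Indeed, in a suitable
local coordinate $z$, a branch of $T$ through a fixed point has the form
$z\mapsto\theta z^a$ with $(\theta,a)\neq(1,1)$, where $a\in\qq_{>0}$ and $a=1$
except at cusps. Such a branch contributes $\min(1,a)$.

A non-cuspidal point of $Z_T$ is an elliptic curve with an endomorphism
$\alpha\notin\zz$ of degree $\delta$ which respects the level structure. The
discriminant of $\alpha$ is $-D$ with $0<D\leq4\delta$. So the curve has
$j$-height $O(\delta^{1/2})$, and by the trivial bound for class numbers there
are $O(\delta^2)$ choices for the curve and $\alpha$. The level structure at
$\ell\mid N$ is a line stable under $\alpha$, or an embedding of $\ff_{\ell^2}$
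whose image contains $\alpha$. There are at most $2$ choices if $\ell\nmid D$,
and at most $\ell^2$ otherwise. Thus $Z_T$ has $O(\delta^4N^\epsilon)$ distinct
non-cuspidal points.

Counting also the cusps, and using \eqref{eq:upper}, we get
$\deg Z_T\ll\delta^6N^{1/2+\epsilon}$ and $|Z_T|\ll\delta^7N^\epsilon$. Now
\eqref{eq:Lt} and \eqref{eq:diag} give
\[|\ip x{Tx}|\ll\delta^7N^\epsilon(HN^{-1/2}+H^{1/2})\ll HN^{-\gamma/6}.\]
By \eqref{eq:mumford}, $\ip x{Tx-y}\leq O(\delta^2H/m)$. Subtracting gives
$\ip xy\geq-O(HN^{-\gamma/6})$.
\end{proof}

\section{A Substitute for Complex Conjugation}

\begin{thm}\label{thm:conj}
There is an absolute constant $c_2\geq2$ with the following property. Suppose
that $E/K$ has a structure of level $N>(2n_K)^{c_2}$. Then there are
$\sigma\in G_E$ and a positive integer $n\leq2n_K$ such that
\[\rho_\ell(\sigma)\in\qq_\ell^\times R_\ell^\times w_\ell
\qquad\text{for all primes $\ell\mid N$ with $\ell\nmid n$.}\]
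\end{thm}
\begin{proof}
The structure defines a point $x=(E,\phi)\in X(K)$. Put $d=n_K$, $H=h(x)$, and
$\gamma=1/(2c_1)$. If $c_2$ is large, Lemma~\ref{lm:isog} gives
$H\geq N^\gamma$, and Proposition~\ref{prop:orth} gives $|x|^2\geq H/7$.

Let $x=x_1,x_2,\dots,x_d$ be the images of $x$ under the embeddings of $K$ in
$\bar\qq$. Their sum $D$ defines an element of $J(\qq)\otimes\rr$. We pair both
sides of \eqref{eq:winding} with $x$, taking $Y=N^{\kappa/2}$.

On the left, each occurrence of $x$ in $T_nD$ contributes positively, and there
is one for $n=1$. By (T2) and Proposition~\ref{prop:orth}, every other point $z$
of $T_nD$ has $\ip xz=O((H+\log n)N^{-\kappa})$. By (T1), the left side is at
least
\[e^{-2\pi/Y}|x|^2-O(dHY^{1+\epsilon}N^{-\kappa}).\]
On the right, we count the occurrences of $x$ by (T3), and apply
\eqref{eq:mumford} to all other points. The right side is thus at most
\[\zeta(2)\,|x|^2\sum_{i=1}^d\frac1{\delta(x,wx_i)}+O(dHN^\epsilon Y^{-1}).\]
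Dividing by $|x|^2$, we find that
\[\zeta(2)\sum_{i=1}^d\frac1{\delta(x,wx_i)}\geq1-O(dN^{-\kappa/3}).\]
Since $\zeta(2)<2$, for $c_2$ large there is an index $i$ with
$n=\delta(x,wx_i)\leq2d$.

Write $x_i=\sigma(x)$ with $\sigma\in G_\qq$. As $n$ is finite, $\sigma$ lies in
$G_E$, and $x_i=(E,\phi\rho(\sigma))$. The point $x$ occurs in $T_nwx_i$, so
$\rho(\sigma)wg\in\qq^\times\hat R^\times$ for some $g\in\hat R_n$. For
$\ell\nmid n$ we have $g_\ell\in R_\ell^\times$. The theorem follows, as $w$
normalizes $\hat R$ and $w^2$ is central.
\end{proof}

\begin{cor}\label{cor:split}
Let $B$ be squarefree and prime to $6$. If $G_K$ stabilizes two distinct lines
in $E[\ell]$ for every $\ell\mid B$, then $B\leq(2n_K)^{c_2}$.
\end{cor}
\begin{proof}
Choose a basis $(e_1,e_2)$ of the Tate module which lifts the two lines at each
$\ell\mid B$. Both $(e_1,e_2)$ and $(e_2,e_1)$ are structures of level $B$. If
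$B>(2n_K)^{c_2}$, Theorem~\ref{thm:conj} gives pairs $(\sigma,n)$ and
$(\sigma',n')$ for these two structures, and some prime $\ell\mid B$ does not
divide $nn'\leq4n_K^2$. In the basis $(e_1,e_2)$, the elements
$\rho_\ell(\sigma)$ and $\rho_\ell(\sigma')$ are represented by integral
matrices whose determinants have valuation $1$, and whose reductions are nonzero
matrices of the shapes
$\left(\begin{smallmatrix}0&{*}\\ 0&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&0\\ {*}&0\end{smallmatrix}\right)$. The trace of
their product is a unit. So $u_\ell(\sigma\sigma')$ has valuation $-2$,
contradicting \eqref{eq:integral}.
\end{proof}

\section{The Uniform Bound}

\begin{prop}\label{prop:core}
Assume $\mathrm H(b)$. If $E/K$ has a structure of level $N$, then
\[N\ll n_K^{c_3}+n_K^2\LL^b,\qquad\text{where }c_3=\max(c_2,6).\]
\end{prop}
\begin{proof}
We may assume that $N>(2n_K)^{c_2}$. Take $\sigma$ and $n$ from
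Theorem~\ref{thm:conj}. The largest divisor $N'$ of $N$ prime to $n$ satisfies
$N'\geq N/n^2\geq N/(4n_K^2)$.

The subgroup of $G_E$ generated by $G_K$ and $\sigma$ is open, so it equals
$G_F$ for a subfield $F\subset K$. For $\ell\mid N'$, the image
$\rho_\ell(G_F)$ lies in the group generated by $\qq_\ell^\times R_\ell^\times$
and $w_\ell$, in which $\qq_\ell^\times R_\ell^\times$ has index two. This
defines a character $\chi_\ell\colon G_F\to\{\pm1\}$, trivial on $G_K$, with
$\chi_\ell(\sigma)=-1$. Let $H\supset G_K$ be the intersection of the kernels of
these characters.

The $2$-adic image of $G_K$ spans $\mat_2(\qq_2)$, by the open image theorem. So
$u_2$ does not vanish identically on $\sigma H$. Apply Lemma~\ref{lm:fs} to the
conjugation action of $G_F$ on $\mat_2(\qq_2)$, with $\varphi$ the trace. We
obtain a coset $\sigma_1H_1\subset\sigma H$ on which $u_2$ has no zero. Let
$L/F$ be the Galois extension fixed by $H_1$. Since $G_K\subset H$, the
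extension $LK/K$ has degree at most $2^{16}$, and it is unramified outside $2$
and the bad primes of $E$. So $n_L\ll n_K$, and by \eqref{eq:disc},
\[\log\Delta_L\leq\log\Delta_{LK}\ll\LL.\]

Lemma~\ref{lm:cheb} now gives a prime $p\nmid2NN_E$ and a Frobenius
$\tau\in\sigma_1H_1$ at $p$, with
\[p\ll\LL^b+n_K\log(2NN_E)\ll\LL^b+n_K\log N.\]
Let $a$ be the integer attached to $\tau$ by Lemma~\ref{lm:frob}. It is nonzero
because $u_2(\tau)\neq0$. For $\ell\mid N'$ we have $\chi_\ell(\tau)=-1$, so
$\rho_\ell(\tau)$ is represented by an element of $R_\ell^\times w_\ell$. By
\eqref{eq:dual}, $u_\ell(\tau)\in N\zz_\ell$. Hence $N'\mid a$, and
\[N\leq4n_K^2\,a\leq16n_K^2\,p\ll n_K^2\LL^b+n_K^3\log N.\]
Since $\log N\ll N^{1/2}$, the proposition follows.
\end{proof}

\begin{thm}\label{thm:uniform}
Assume $\mathrm H(b)$. There is a constant $c$, depending only on $b$, such that
for every number field $K$ and every elliptic curve $E/K$ without CM,
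\[B_E\,C_E^2\ll n_K^c\,\LL^{b+\epsilon}.\]
Under GRH, every prime $\ell\mid C_E$ satisfies $\ell\ll n_K^c+n_K\LL$, and every
prime $\ell\mid B_E$ satisfies $\ell\ll n_K^c+(n_K\LL)^2$.
\end{thm}
\begin{proof}
Let $\mathcal S$ be any set of exceptional primes $\ell\geq5$. Put
$k=|\mathcal S|$ and
\[P=\prod_{\ell\in\mathcal S,\ \ell\mid B_E}\ell\ \cdot
\prod_{\ell\in\mathcal S,\ \ell\mid C_E}\ell^2.\]
Lemma~\ref{lm:dickson} gives a Galois extension $K'/K$ of degree at most $60^k$
over which the image of $\rho_{E,\ell}$ lies in a Cartan subgroup for every
$\ell\in\mathcal S$ dividing $C_E$. It is unramified outside $P$ and the bad
primes of $E$. By \eqref{eq:disc}, the quantities $d=n_{K'}$ and
$\LL'=\LL(E,K')$ satisfy
\[d\leq60^kn_K,\qquad\LL'\ll60^k(\LL+n_K\log P).\]
Let $B'$ be the product of those primes for which this Cartan subgroup is split.
Corollary~\ref{cor:split} gives $B'\leq(2d)^{c_2}$. The remaining primes of
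$\mathcal S$ give $E/K'$ a structure of level $P/B'^2$. By
Proposition~\ref{prop:core},
\begin{equation}\label{eq:final}
P\ll B'^2\,(d^{c_3}+d^2\LL'^b).
\end{equation}
So $P\ll c_4^k\,(\log2P)^b\,n_K^{c_4}\LL^b$ for a constant $c_4$ depending only on
$b$. Since $k!\leq P$, we have $c_4^k(\log2P)^b\ll P^\epsilon$. Taking for
$\mathcal S$ all exceptional primes $\ell\geq5$ proves the first assertion.

Now let $b=2$ and $\ell\geq5$. If $\ell\mid B_E$, apply
Proposition~\ref{prop:core} with $N=\ell$. If $\ell\mid C_E$, take
$\mathcal S=\{\ell\}$. Then either $\ell=B'\ll n_K^{c_2}$, or $B'=1$ and
\eqref{eq:final} reads
\[\ell^2\ll n_K^{c_3}+n_K^2(\LL+n_K\log\ell)^2.\]
In both cases $\ell\ll n_K^{c_3}+n_K\LL$.
\end{proof}

\begin{rem}\label{rem:sharp}
No bound with absolute constants can grow more slowly than $\LL/\log\LL$. Fix
$E/\qq$ without CM, and let $K$ be the field of definition of a subgroup of
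order $\ell$. Then $\ell$ is exceptional over $K$, and $n_K\leq\ell+1$. Applying
\eqref{eq:disc} to $\qq(E[\ell])/\qq$ bounds the root discriminant of $K$, and
gives $\LL(E,K)\ll_E\ell\log\ell$.
\end{rem}

\section{The Bound over a Fixed Field}

When $K$ is fixed, the reducible primes can be bounded more sharply by comparing
$E$ with a CM curve, as in \cite{lv}. We use the following result
\cite[Theorem~1 and Remark~1.1]{lvdet}.

\begin{thm}[Larson--Vaintrob]\label{thm:lvdet}
Assume GRH. There is an effectively computable finite set of primes $S_K$ with
the following property. If $B_E$ has a prime factor outside $S_K$, there is a CM
elliptic curve $E'/K$, with CM field contained in $K$, such that for every
$\ell\mid B_E$ outside $S_K$,
\[(E[\ell]\otimes\bar\ff_\ell)^{\mathrm{ss}}
=\varepsilon_\ell\phi_1\oplus\varepsilon_\ell^{-1}\phi_2,\qquad
(E'[\ell]\otimes\bar\ff_\ell)^{\mathrm{ss}}=\phi_1\oplus\phi_2,\qquad
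\varepsilon_\ell^{12}=1,\]
for some characters $\phi_1,\phi_2,\varepsilon_\ell$ of $G_K$.
\end{thm}

\begin{lm}\label{lm:borel}
Assume GRH. Then $B_E\ll_K(\log2N_E)^{1+\epsilon}$, and every prime
$\ell\mid B_E$ satisfies $\ell\ll_K\log2N_E$. If $K$ contains no Hilbert class
field of an imaginary quadratic field, then $B_E\ll_K1$.
\end{lm}
\begin{proof}
In the last case no curve $E'$ exists, so all prime factors of $B_E$ lie in
$S_K$. In general, twisting $E'$ changes $\varepsilon_\ell$ by a character of
order dividing $12$. So we may take $E'$ from an effectively computable finite
list depending only on $K$.

Let $P$ be a product of $k$ distinct prime factors of $B_E$ outside $S_K$, and
let $H=\bigcap_{\ell\mid P}\ker\varepsilon_\ell$. The curves $E$ and $E'$ are not
isogenous over $\bar K$, so by Faltings' isogeny theorem their $2$-adic traces
do not agree on $H$. Apply Lemma~\ref{lm:fs} with $G=G_K$ and $\sigma=1$ to the
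sum of the two $2$-adic representations, with $\varphi$ the difference of the
traces. The field $L$ fixed by $H_1$ has degree at most $2^{16}12^k$ over $K$,
and is unramified over $K$ outside $2PN_EN_{E'}$.

By \eqref{eq:disc} and Lemma~\ref{lm:cheb}, there is a prime $v$ of $K$, of prime
norm $p\nmid2PN_EN_{E'}$, with
\[p\ll_K(12^k\log2PN_E)^2,\]
such that $a_v(E)\neq a_v(E')$ and every $\varepsilon_\ell$ with $\ell\mid P$ is
trivial at $v$. Then $P$ divides $a_v(E)-a_v(E')$, and the Hasse bound gives
\[P\leq4\sqrt p\ll_K12^k\log2PN_E.\]
Taking $k=1$ bounds a single prime. Using $12^k\ll P^\epsilon$ bounds the
product.
\end{proof}

\begin{thm}\label{thm:fixed}
Assume GRH, and let $E/K$ be an elliptic curve without CM. Every prime at which
$\rho_{E,\ell}$ is not surjective satisfies $\ell\ll_K\log2N_E$. The product of
these primes is $\ll_K(\log2N_E)^{3/2+\epsilon}$. It is
$\ll_K(\log2N_E)^{1+\epsilon}$ if $K$ contains no Hilbert class field of an
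imaginary quadratic field.
\end{thm}
\begin{proof}
Such a prime divides $\Delta_KA_E$. The first assertion follows from
Theorem~\ref{thm:uniform} for $\ell\mid C_E$, and from Lemma~\ref{lm:borel} for
$\ell\mid B_E$. For the product, Theorem~\ref{thm:uniform} gives
\[A_E^2=B_E\cdot B_EC_E^2\ll_KB_E\,(\log2N_E)^{2+\epsilon},\]
and we conclude by Lemma~\ref{lm:borel}.
\end{proof}

\end{document}
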